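\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bma}{\mathbf{m}^{\ba}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dom}{\mathfrak{d}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\ssm}{\smallsetminus}

\title[Morse resolutions of powers via subtrees]
{Minimal Morse resolutions of powers of square-free monomial ideals
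via subtrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13D02, 05E40}
\keywords{monomial ideal, projective dimension one, powers of an ideal,
discrete Morse theory}

\begin{document}

\begin{abstract}
We give a short proof that every power of a square-free monomial ideal
$I$ of projective dimension one has a minimal Morse resolution. The
matching preserves one integer for each subtree of a tree resolving
$I$, and this single fact yields both homogeneity and minimality.
\end{abstract}

\maketitle

\section{Introduction}

The minimal free resolution of an ideal usually says little about the
resolutions of its powers. For monomial ideals, topology offers a way
to relate them. D.~Taylor~\cite{T} resolved every monomial ideal by a
labeled simplex, and D.~Bayer and B.~Sturmfels~\cite{BS} extended the
construction to cell complexes. Using the discrete Morse theory of
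R.~Forman~\cite{For}, E.~Batzies and V.~Welker~\cite{BW} showed that a
homogeneous acyclic matching turns Taylor's simplex into a smaller CW
complex which still supports a resolution. By work of
M.~Velasco~\cite{Ve}, one cannot always reach the minimal resolution in
this way.

S.~Faridi and B.~Hersey~\cite{FH} proved that monomial ideals of
projective dimension one are resolved by trees. Starting from such a
tree, S.~M.~Cooper, S.~El~Khoury, S.~Faridi, S.~Mayes-Tang, S.~Morey,
L.~M.~\c{S}ega and S.~Spiroff obtained the following theorem
\cite[Theorem~1.1]{Morse}. The purpose of this paper is to give it a
simpler proof.

\begin{theorem}[Theorems~\ref{t:matching} and~\ref{t:minimal}]\label{main}
Let $I$ be a square-free monomial ideal of projective dimension one in
a polynomial ring over a field, and let $r\ge1$. The Taylor complex of
$I^r$ has a homogeneous acyclic matching, given explicitly in terms of
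a tree supporting the resolution of $I$, whose Morse complex supports a
minimal free resolution of $I^r$.
\end{theorem}

Most of the work in \cite{Morse} goes into minimality, which is deduced
from a detailed study of gradient paths. A second route passes through
the companion paper \cite{Koszul}. There the same authors show that $I$
is of linear type and that its Rees algebra is a complete intersection,
and they resolve $I^r$ by a cubical complex; one can then compare the
resulting Betti numbers with the numbers of critical cells. In the
special case where $I$ has a linear resolution, D.~Lu, J.~Shan and
Y.~Wang~\cite{LSW} showed that $I^r$ has linear quotients, so that a
minimal Morse resolution also exists by \cite{BW}.

We keep the matching of \cite{Morse}, and much of its notation, but we
construct no gradient paths and need neither the Rees algebra nor the
Betti numbers. The exponent of a variable in the label of a face is
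governed by an integer $\mu_C$ attached to a subtree $C$. Our
observation is that the matching preserves $\mu_C$ for \emph{every}
subtree $C$, whether or not it comes from a variable, and that this has
a two-line proof (Lemma~\ref{l:key}). The subtrees coming from variables
give homogeneity. Single vertices, single edges, and the two sides of
an edge give minimality.

Several ingredients have precedents. Gradings by posets other than the
lcm-lattice are part of the framework of \cite{BW}, and M.~Barile and
T.~Chau~\cite{BC} transfer matchings from one labeling to another.
G.~Fl{\o}ystad~\cite{Fl} labeled trees using the two sides of each
edge; see also S.~Mapes and L.~C.~Piechnik~\cite{MP}. The
configurations in Section~\ref{s:cells} are another way to index the
cubes of \cite{Koszul}, in the spirit of the discretized configuration
spaces of A.~Abrams~\cite{Ab}. The proof itself assumes only basic facts
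on graded resolutions, Taylor's resolution, and the fundamental theorem
of Batzies and Welker (Theorem~\ref{t:BW}).

Section~\ref{s:setup} collects this background and constructs the tree.
Section~\ref{s:powers} introduces the integers $\mu_C$, and
Section~\ref{s:matching} the matching. In Section~\ref{s:cells} we
picture the critical cells as tokens on the tree, and in
Section~\ref{s:minimal} we read off minimality.

\section{Setup}\label{s:setup}

Throughout, $S=\kk[x_1,\dots,x_n]$ is a polynomial ring over a field,
and $[q]=\{1,\dots,q\}$.

\subsection{Cellular resolutions and acyclic matchings}

Consider a finite family of monomials generating an ideal $J$, not
necessarily minimally. Its {\bf Taylor complex} $X$ is the simplex with
one vertex for each member of the family. Each face $\sigma$ is labeled
by the least common multiple $\lcm(\sigma)$ of the labels of its
vertices. All faces are taken to be nonempty. A labeled CW complex
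{\bf supports a resolution} of $J$ if its cellular chain complex,
homogenized by the labels, is a free resolution of $J$. The Taylor
complex always does~\cite{T}.

Let $G_X$ be the directed graph on the faces of $X$ with an arrow
$\sigma\to\sigma'$ whenever $\sigma'$ is obtained from $\sigma$ by
deleting one vertex. A {\bf matching} is a set $A$ of arrows no two of
which share a face, and the unmatched faces are called {\bf critical}.
Reversing the arrows of $A$ gives a graph $G_X^A$, in which the reversed
arrows point {\bf up} and the others point {\bf down}. A
{\bf gradient path} is a directed path in $G_X^A$. The matching is
{\bf acyclic} if $G_X^A$ has no directed cycle, and {\bf homogeneous}
if matched faces have equal labels.

\begin{theorem}[{\cite[Proposition~1.2, Theorem~1.3, Lemma~7.7]{BW}}]
\label{t:BW}
A homogeneous acyclic matching $A$ on $X$ determines a CW complex
$X_A$, the {\bf Morse complex}, which supports a free resolution of
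$J$. It has one $i$-cell $[\sigma]$, labeled $\lcm(\sigma)$, for each
critical $i$-face $\sigma$. The differential has the form
$$
\partial[\sigma]=\sum_{\sigma'}c(\sigma,\sigma')\,
\frac{\lcm(\sigma)}{\lcm(\sigma')}\,[\sigma'],
\qquad c(\sigma,\sigma')\in\mathbb Z,
$$
where $\sigma'$ runs over the critical faces of dimension
$\dim\sigma-1$ that can be reached from $\sigma$ by a gradient path.
\end{theorem}

The resolution is {\bf minimal} if all entries of $\partial$ lie in
$(x_1,\dots,x_n)$. For this it suffices that
$\lcm(\sigma)\ne\lcm(\sigma')$ in every term of the sum.

\subsection{Ideals of projective dimension one}

From now on $I$ is minimally generated by square-free monomials
$m_1,\dots,m_q$, and $\pd_S(I)=1$. In a graph on $[q]$, a vertex or edge
$F$ is labeled by $m_F=\lcm(m_j\mid j\in F)$. For each variable $x$ set
$$C_x=\{j\in[q]\mid x\nmid m_j\}.$$
By a {\bf subtree} of a tree we mean a set of vertices which is empty or
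induces a connected subgraph. The next lemma is known from
\cite{FH} and \cite{BPS}; we include the proof.

\begin{lemma}[{\bf The tree of $I$}]\label{l:tree}
Some graph on $[q]$ supports a minimal free resolution of $I$. Every
such graph is a tree in which each $C_x$ is a subtree.
\end{lemma}

\begin{proof}
The kernel of $S^q\to I$ is free, and it is generated by the homogeneous
relations attached to the edges of the Taylor complex. A minimal
generating subset of these relations is therefore a basis, and its edges
form the desired graph.

For any such graph and any monomial $m\in I$, the multidegree $m$ part
of the exact sequence $0\to F_1\to S^q\to I\to0$ is the augmented chain
complex of the subgraph induced on $\{j\mid m_j\text{ divides }m\}$. So
that subgraph is a tree. Take $m=x_1\cdots x_n$ and, when
$C_x\neq\varnothing$, take $m=x_1\cdots x_n/x$.
\end{proof}

\begin{construction}[{\bf Numbering the generators}]\label{c:order}
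Fix any tree $T$ as in Lemma~\ref{l:tree}. Number its vertices so that
each $k>1$ has exactly one smaller neighbor $\tau(k)$, for instance by
increasing distance from a root. The edges of $T$ are then the sets
$\{k,\tau(k)\}$ with $k>1$.
\end{construction}

A nonempty subtree $C$ contains $|C|-1$ edges. Their larger ends are
distinct and different from $\min C$, so they are all the other elements
of $C$. Hence, for every subtree $C$ and every $k>1$,
\begin{equation}\label{e:least}
k\in C\ \text{ and }\ \tau(k)\notin C
\quad\iff\quad k\text{ is the least element of }C.
\end{equation}

\begin{example}\label{e:running}
Let $I=(xyw,\,yzw,\,zuw,\,xyzu)$, with the generators numbered in this
order. Its resolution is supported on the path with $\tau(k)=k-1$, whose
edges are labeled $xyzw$, $yzuw$ and $xyzuw$. Here $C_x=\{2,3\}$,
$C_y=\{3\}$, $C_z=\{1\}$, $C_u=\{1,2\}$ and $C_w=\{4\}$.
\end{example}

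\section{Powers of $I$ and subtrees of $T$}\label{s:powers}

Fix $r\ge1$. The ideal $I^r$ is generated by the monomials
$\bma=m_1^{a_1}\cdots m_q^{a_q}$ with $\ba$ in
$$\cN_r=\{\ba\in\mathbb Z_{\ge0}^q\mid a_1+\dots+a_q=r\}.$$
Let $X$ be the Taylor complex of this family, with vertex set $\cN_r$.
That the $\bma$ are the distinct minimal generators of $I^r$ will be a
by-product of Theorem~\ref{t:minimal}.

\begin{definition}
For a subtree $C$ of $T$, a vector $\ba\in\cN_r$ and a face $\sigma$ of
$X$, set
$$\ba(C)=\sum_{j\in C}a_j\qquad\text{and}\qquad
\mu_C(\sigma)=\min_{\ba\in\sigma}\ba(C).$$
\end{definition}

Since the $m_j$ are square-free, $x$ has exponent $r-\ba(C_x)$ in
$\bma$. Therefore
\begin{equation}\label{e:lcm}
\lcm(\sigma)=\prod_x x^{\,r-\mu_{C_x}(\sigma)}.
\end{equation}

For $\ba\ne\bb$ in $\cN_r$, let $\dom(\ba,\bb)$ be the largest index $k$
with $a_k\ne b_k$. It exceeds $1$, because the two vectors have the same
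sum. Write $\bb\prec\ba$ if $b_k<a_k$ at this index; this defines a
total order. If $k>1$ and $a_k>0$, set
$$\pi_k(\ba)=\ba-\be_k+\be_{\tau(k)}\in\cN_r,$$
where the $\be_j$ are the unit vectors. Note that $\pi_k(\ba)\prec\ba$
and that the $\pi_k(\ba)$ are distinct for distinct $k$. By
\eqref{e:least}, for every subtree $C$,
\begin{equation}\label{e:pi}
\begin{aligned}
\pi_k(\ba)(C)&=\ba(C)-1&&\text{if $k$ is the least element of $C$},\\
\pi_k(\ba)(C)&\ge\ba(C)&&\text{otherwise}.
\end{aligned}
\end{equation}

For the subtrees $C_x$, the following lemma amounts to
\cite[Proposition~4.5]{Morse}.

\begin{lemma}[{\bf The subtree inequality}]\label{l:key}
Let $\bb\prec\ba$ and $k=\dom(\ba,\bb)$, so that $k>1$ and $a_k>0$. For
every subtree $C$,
$$\pi_k(\ba)(C)\ge\min\{\ba(C),\bb(C)\}.$$
\end{lemma}

\begin{proof}
By \eqref{e:pi} we may assume that $k$ is the least element of $C$. Then
$\ba$ and $\bb$ agree on $C\ssm\{k\}$ and $b_k<a_k$, so
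$\bb(C)\le\ba(C)-1=\pi_k(\ba)(C)$.
\end{proof}

\section{$I^r$ has a Morse resolution}\label{s:matching}

We now recall the matching of \cite[Theorem~5.3]{Morse} and verify its
properties directly.

\begin{definition}\label{d:matching}
For $\ba\in\cN_r$ let
$\Pi(\ba)=\{\ba\}\cup\{\pi_k(\ba)\mid k>1,\ a_k>0\}$. For a face
$\sigma$ with $\ba=\max_\prec\sigma$, let
$R(\sigma)=\sigma\ssm\Pi(\ba)$. If $R(\sigma)\ne\varnothing$, set
$$\pi(\sigma)=\pi_k(\ba),\qquad\text{where }\
k=\max\{\dom(\ba,\bb)\mid\bb\in R(\sigma)\}.$$
Finally, let
$$A=\big\{\sigma\to\sigma\ssm\{\pi(\sigma)\}\ \big|\
R(\sigma)\ne\varnothing,\ \pi(\sigma)\in\sigma\big\}.$$
\end{definition}

\begin{theorem}[{\bf The matching}]\label{t:matching}
With the notation above:
\begin{enumerate}
\item $A$ is an acyclic matching, and its critical faces are the sets
$$\sigma(\ba,D)=\{\ba\}\cup\{\pi_k(\ba)\mid k\in D\},\qquad
\ba\in\cN_r,\quad D\subseteq\{k>1\mid a_k>0\}.$$
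\item For every subtree $C$, matched faces have the same value of
$\mu_C$. Hence $A$ is homogeneous, and $\mu_C$ never decreases along a
gradient path.
\end{enumerate}
In particular, $X_A$ supports a free resolution of $I^r$.
\end{theorem}

\begin{proof}
(1) Suppose $R(\sigma)\ne\varnothing$ and $\ba=\max\sigma$. The vertex
$\pi(\sigma)$ lies in $\Pi(\ba)$ and is smaller than $\ba$. Adding or
deleting it thus changes neither $\max\sigma$ nor $R(\sigma)$, and so
does not change $\pi(\sigma)$. Hence $A$ pairs off exactly the faces with
$R(\sigma)\ne\varnothing$. The remaining faces are the $\sigma(\ba,D)$.

Suppose $G_X^A$ has a directed cycle. Up arrows preserve $\max\sigma$
and down arrows cannot increase it, so it is constant on the cycle. It
follows that no arrow of the cycle enlarges $R(\sigma)$, so $R(\sigma)$
is constant too. The cycle contains an up arrow, so
$R(\sigma)\neq\varnothing$, and $\bp=\pi(\sigma)$ is the same for all
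faces of the cycle. That up arrow adds $\bp$, so some down arrow of the
cycle deletes $\bp$. But such an arrow belongs to $A$ and has been
reversed, a contradiction.

(2) Let $\sigma\to\sigma'$ be in $A$, with $\pi(\sigma)=\pi_k(\ba)$ as in
Definition~\ref{d:matching}. Then $\sigma'$ contains $\ba$ and some
$\bb\prec\ba$ with $\dom(\ba,\bb)=k$, so
$\mu_C(\sigma)=\mu_C(\sigma')$ by Lemma~\ref{l:key}. Homogeneity follows
from \eqref{e:lcm}. Along a gradient path, up arrows preserve $\mu_C$,
and down arrows cannot decrease it because they shrink the set over
which the minimum is taken.

The last assertion is Theorem~\ref{t:BW}.
\end{proof}

\section{The cells of the Morse complex}\label{s:cells}

On critical faces, the integers $\mu_C$ count tokens.

\begin{construction}[{\bf Tokens}]\label{c:tokens}
Given a critical face $\sigma(\ba,D)$, put $a_j$ identical tokens on
each vertex $j$ of $T$. Then, for each $k\in D$, slide one token from
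$k$ onto the edge $\{k,\tau(k)\}$. The slides can be undone, so this
identifies the critical $i$-faces with the configurations of $r$ tokens
in which $i$ lie on distinct edges and the rest lie on vertices. A
subtree $C$ {\bf holds} a token if the vertex or edge carrying that
token is contained in $C$.
\end{construction}

\begin{lemma}\label{l:tokens}
Let $\sigma$ be a critical face. Each subtree $C$ holds exactly
$\mu_C(\sigma)$ of its tokens. If these tokens lie on the vertices and
edges $F_1,\dots,F_r$, then $\lcm(\sigma)=m_{F_1}\cdots m_{F_r}$.
\end{lemma}

\begin{proof}
Let $\sigma=\sigma(\ba,D)$. By \eqref{e:pi}, $\mu_C(\sigma)$ equals
$\ba(C)-1$ if $D$ contains the least element of $C$, and $\ba(C)$
otherwise. On the other hand, $C$ holds $\ba(C)$ tokens before the
slides. No slide brings a token into $C$, and by \eqref{e:least} the
slide at $k$ takes one out exactly when $k$ is the least element of $C$.
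This proves the first claim.

A variable $x$ divides the square-free monomial $m_F$ exactly when
$F\not\subseteq C_x$. Its exponent in $m_{F_1}\cdots m_{F_r}$ is thus
$r-\mu_{C_x}(\sigma)$, in agreement with \eqref{e:lcm}.
\end{proof}

\begin{proposition}[{\bf Only one token moves}]\label{p:move}
Suppose a gradient path leads from a critical $i$-face $\sigma$ to a
critical $(i-1)$-face $\sigma'$. Then $\sigma'$ is obtained from
$\sigma$ by moving one token from an edge to one of its ends.
\end{proposition}

\begin{proof}
By Theorem~\ref{t:matching}(2) and Lemma~\ref{l:tokens}, every subtree
holds at least as many tokens of $\sigma'$ as of $\sigma$. In particular,
\emph{no vertex loses a token}. If an edge carries no token of $\sigma$,
then the two subtrees left by removing that edge hold all $r$ tokens of
$\sigma$, and hence all $r$ tokens of $\sigma'$. So \emph{no edge gains
a token}.

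Now $\sigma'$ has one token fewer on edges and one more on vertices. The
only change is therefore that one edge $e$ loses its token and one vertex
$j$ gains a token. The count in the subtree $e$ cannot drop, so
$j\in e$.
\end{proof}

\section{Minimality of the resolution}\label{s:minimal}

The next statement completes the proof of Theorem~\ref{main}.

\begin{theorem}[{\bf Minimality}]\label{t:minimal}
The resolution of $I^r$ supported on $X_A$ is minimal, and $X$ is the
Taylor complex on the minimal monomial generators of $I^r$.
\end{theorem}

\begin{proof}
Let $\sigma'$ occur in the sum for $\partial[\sigma]$ in
Theorem~\ref{t:BW}. By Proposition~\ref{p:move}, it arises from $\sigma$
by moving a token from an edge $\{j,l\}$ to $j$. By
Lemma~\ref{l:tokens},
$$\frac{\lcm(\sigma)}{\lcm(\sigma')}=\frac{\lcm(m_j,m_l)}{m_j},$$
which is not $1$ because $m_l\nmid m_j$. So the resolution is minimal.
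Every vertex $\{\ba\}=\sigma(\ba,\varnothing)$ of $X$ is critical, so the
monomials $\bma$ are distinct and generate $I^r$ minimally.
\end{proof}

\begin{example}
Comparing labels alone would not prove minimality. In
Example~\ref{e:running} take $r=2$. The critical $2$-face with tokens on
the edges $\{1,2\}$ and $\{2,3\}$ has label $xyzw\cdot yzuw$. The
critical $1$-face with tokens on the vertex $2$ and the edge $\{3,4\}$
has the same label $yzw\cdot xyzuw$. The subtree $\{1,2,3\}$, which is
not $C_v$ for any variable $v$, holds two tokens of the first face and
one of the second. Hence no gradient path leads from the first to the
second.
\end{example}

Counting configurations recovers the Betti numbers found in
\cite{Koszul} and the projective dimension found in \cite{Morse}.

\begin{corollary}[{\bf The Betti numbers of $I^r$}]
We have $\pd_S(I^r)=\min\{r,q-1\}$, and
$\beta_i(I^r)=\binom{q-1}{i}\binom{q-1+r-i}{q-1}$ for $0\le i\le r$.
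\end{corollary}

\begin{proof}
A critical $i$-face is a choice of $i$ of the $q-1$ edges, together with
a distribution of $r-i$ tokens among the $q$ vertices.
\end{proof}

The converse of Proposition~\ref{p:move} was not needed above, but it
follows from minimality. Together the two statements recover the
description of gradient paths behind \cite[Theorem~6.1]{Morse}.

\begin{corollary}[{\bf Every move occurs}]
If $\sigma'$ is obtained from a critical face $\sigma$ by moving a token
from an edge to one of its ends, then $[\sigma']$ has a nonzero
coefficient in $\partial[\sigma]$. In particular, a gradient path leads
from $\sigma$ to $\sigma'$.
\end{corollary}

\begin{proof}
Write $(e,j)$ for the move from an edge $e$ to its end $j$, and use
induction on $i=\dim\sigma\ge1$. By exactness and minimality,
$\partial[\sigma]\ne0$, so some move has a nonzero coefficient. If
$i=1$, then $\partial[\sigma]$ is a nonzero relation on two monomials, so
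both moves do.

Let $i\ge2$, and consider moves $(e,j)$ and $(f,l)$ of $\sigma$ with
$e\ne f$. No other pair of moves has the same combined effect: the only
candidate is $(e,l),(f,j)$ with $j\ne l$, which would force
$e=\{j,l\}=f$. The coefficient of the resulting cell in
$\partial^2[\sigma]=0$ thus has two terms, one for each order of the
moves. By induction, $(e,j)$ has a nonzero coefficient in
$\partial[\sigma]$ if and only if $(f,l)$ does. Two moves on the same
edge can both be compared with a move on another edge, so all the
coefficients are nonzero.
\end{proof}

\end{document}
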